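# Three missing colors on the outer face of a plane graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Give the outer vertices of a plane graph lists of size three and the inner vertices lists of size five. Then delete any three entries from the outer lists. We prove that the graph is colorable if and only if the subgraph induced by its outer vertices is colorable, and we describe all obstructions. Postle and Thomas settled the case of one list of size one and one list of size two. Our theorem also covers three lists of size two in arbitrary positions. The number three is best possible.

## 1. Introduction

Graphs are finite and simple. A *coloring* is always a proper coloring from the given lists $L(v)$. A vertex of a plane graph is *outer* if it is incident with the outer face, and *inner* otherwise.

### Known results

Suppose inner lists have size at least five, and outer lists have size at least three except as stated.

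* Thomassen [10] proved that every coloring of an outer edge extends. In [11] he determined the obstructions for a precolored outer path on three vertices.
* Postle and Thomas [7] proved that any two outer vertices may have lists of size two. They noted that this fails for three vertices.
* Postle and Thomas [8, Theorem 1.3] treated one outer list of size one and one of size two. The graph is then colorable if and only if it contains no *coloring harmonica* between these two vertices. This is a certain chain of triangles whose lists all have size at most three.

Hutchinson [4] had proved the last two results for outerplanar graphs. Postle's thesis [6] gives structural results for two precolored vertices or edges. For more short lists it gives bounds on critical graphs rather than a characterization; see [9, Section 3]. Later work concerns precolored paths of length at most four [5] and polynomial versions of [4] and [11], see [3]. To my knowledge, no criterion was known for three lists of size two in arbitrary positions.

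### New results

**Theorem 1.** *Let $G$ be a plane graph in which every inner vertex has a list of size at least five, and suppose*
$$\sum_{v\text{ outer}}\max\{0,\,3-|L(v)|\}\le 3. \tag{1}$$
*Then $G$ is colorable if and only if its outerplanar subgraph induced by $\{v:|L(v)|\le 3\}$ is colorable.*

Theorem 4 below describes the obstructions explicitly: they consist of three harmonica-like chains of triangles ending in a common clique. Given Hutchinson's result, the main theorem of [8] is the case of Theorem 1 with list sizes $(1,2)$. The case $(2,2,2)$ is new. Section 7 shows that Theorem 1 fails for each of the patterns $(1,1)$, $(1,2,2)$ and $(2,2,2,2)$, for which the sum in (1) is four.

**Corollary 2.** *Let three outer vertices have lists of size two, the other outer vertices lists of size at least three, and the inner vertices lists of size at least five. If one of the three lies in no triangle of outer vertices, then $G$ is colorable. In particular, this holds if the outer face is bounded by a chordless cycle of length at least four.*

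We also obtain a result beyond the range of (1).

**Theorem 3.** *Let one outer vertex have a list of size two, the other outer vertices lists of size at least three, and the inner vertices lists of size at least five. Let $H$ be the subgraph induced by the outer vertices, and let $e$ be an edge of $H$. Then at most one coloring of the ends of $e$ extends to $H$ but not to $G$.*

The proofs do not use the main theorems of [7, 8], but they use two ideas from those papers. Deleting a two-colored boundary path is their "democratic reduction". Our edge bans and mixed bans are their "democracies" and "dictatorships", used as forbidden sets. The six colorings in Lemma 5 follow an idea of Bradshaw, Masařík and Stacho [1].

## 2. Bans and the full characterization

A *canvas* is a plane graph with lists of size at least three on outer vertices and at least five on inner vertices. A vertex is *tight* if its list has size exactly three, so tight vertices are outer. Subgraphs of canvases are canvases. If we delete some outer vertices, their neighbors become outer. We may therefore also remove up to two colors from the list of each of their inner neighbors and still have a canvas.

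We use two known facts.

**(T1)** [10] *In a canvas, every coloring of a clique of at most two outer vertices extends to the whole graph. Every coloring of a triangle extends to the vertices drawn inside it.*

For a chord, apply Thomassen's theorem to both sides. For a triangle, first delete one of its vertices and remove its color from its neighbors inside.

**(T2)** ([11]; stated in this form in [8, Lemma 2.4]) *Let a canvas have a chordless outer cycle $C$ of length at least four. For each three-vertex subpath of $C$, at most one coloring of that path fails to extend to the whole graph.*

Let $a,b,c$ be distinct colors and let $uv$ be an edge. There are three kinds of *ban* on a coloring $\varphi$:

* the *vertex ban* $[u:c]$ forbids $\varphi(u)=c$;
* the *edge ban* $[uv:ab]$ forbids $\{\varphi(u),\varphi(v)\}=\{a,b\}$;
* the *mixed ban* $[u:c\mid v:ab]$ forbids having both $\varphi(u)=c$ and $\varphi(v)\in\{a,b\}$.

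A *weak restriction* either forbids a single coloring of one edge, or is *void* and forbids nothing. A *restriction* is a ban or a weak restriction. Its *support* is the set of vertices it mentions. It is *outer* if these vertices are all outer.

A ban can be *moved* by the following rules.

* **(M1)** If $uvw$ is a triangle and $L(u)=\{a,b,c\}$, replace $[u:c]$ or $[u:c\mid v:ab]$ by $[vw:ab]$.
* **(M2)** If $uvw$ is a triangle and $L(u)=\{a,b,c\}$, replace $[uv:ab]$ by $[w:c\mid v:ab]$.
* **(M3)** If $L(v)=\{a,b,c\}$, replace $[u:c\mid v:ab]$ by $[u:c]$.

Sequences of moves may be empty. Three bans form a *clash* if the union of their supports is a clique on at most three vertices and no coloring of this clique obeys all three.

**Theorem 4.** *Let at most three outer restrictions be given in a canvas. No coloring obeys them all if and only if there are three of them, all are bans, and they can be moved to a clash.*

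Two properties of moves are immediate from the rules.

**(O1)** A coloring of the vertices named in a move that obeys the old ban also obeys the new one. This proves the "if" part of Theorem 4. In (M3) the two bans are equivalent.

**(O2)** Every vertex named in a move is tight or lies in the support of the new ban. Hence every vertex involved in a sequence of moves is tight or lies in the support of the last ban.

A restriction is *reduced* if (M3) does not apply to it. A *plain ban* is a ban $[u:c]$ with $c\in L(u)$, or a ban $[uv:ab]$ with $a,b\in L(u)\cap L(v)$. Every non-void restriction is implied by a plain ban whose support is contained in its own. Indeed, if it is not a plain edge ban, then a vertex ban suffices.

## 3. Clashes

**Lemma 5.** *Let $K$ be a clique on at most three vertices, with lists of size at least three.*

*(a) If $K$ is an edge, then any two restrictions supported in $K$ are obeyed simultaneously by at least two colorings of $K$.*

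*(b) If no coloring of $K$ obeys three given restrictions supported in $K$, then they are bans, they form a clash, and all vertices in their supports are tight.*

*Proof.* Add dummy vertices to make $K$ a triangle, and choose any sublists of size three. We claim there are six colorings such that each vertex receives each of its colors exactly twice, and each edge receives six different colorings.

Call a color *shared* if it lies in at least two lists. Suppose at most three colors are shared. Give them distinct labels from $\{1,2,3\}$, and label the other colors so that each list has all three labels. The six permutations of the labels give the required colorings.

Otherwise exactly four colors are shared. Up to renaming, the lists are $\{1,2,3\}$, $\{1,2,4\}$, $\{t,3,4\}$ with $t\in\{1,5\}$. Take
$$(1,4,3),\ (1,2,4),\ (3,1,4),\ (3,2,t),\ (2,1,3),\ (2,4,t).$$
This proves the claim.

A ban excludes at most two of the six colorings, and a weak restriction excludes at most one. This gives (a), and shows that in (b) all three restrictions are bans. They form a clash because every coloring of the union of their supports extends greedily to $K$.

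Finally, suppose a vertex in the support of one of the bans has at least four colors. Choose its sublist to omit a color that this ban mentions there. The ban then excludes at most one of the six colorings, a contradiction. ∎

**Lemma 6.** *Suppose three bans in a canvas can be moved to a clash.*

*(a) All vertices in their supports or involved in the moves are tight. No coloring of the subgraph induced by the tight vertices obeys the three bans.*

*(b) Suppose the three bans are vertex or edge bans. Let $z$ lie in exactly one of the three supports, or in exactly two, both belonging to vertex bans. Then $z$ lies in a triangle of tight vertices.*

*Proof.* Part (a) follows from Lemma 5(b), (O2) and (O1).

For (b), suppose $z$ lies in no tight triangle. If a vertex or edge ban is moved at all, then its first support and its last support each lie in a tight triangle. So the bans involving $z$ are not moved, and the others do not end on $z$. The clique of the clash is tight and contains $z$, so it is an edge $zt$. The bans not involving $z$ end as vertex bans at $t$.

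If $z$ lies in one support, color $t$ and then $z$. If it lies in two, color $z$ and then $t$. At each step at most two colors are forbidden. So this is not a clash, a contradiction. ∎

We prove Theorem 4 by induction on the number $n$ of vertices. **In Sections 4 and 5, all canvases have at most $n$ vertices, and Theorem 4 is assumed for canvases with fewer than $n$ vertices.**

## 4. Transferring one restriction

**Lemma 7.** *Let a canvas $G$ have a chordless outer cycle $C$ of length at least four. Let $e=p_1p_2$ be an edge of $C$, and let $\beta$ be a reduced outer restriction whose support is not contained in $e$. Then at most one coloring of $e$ fails to extend to a coloring of $G$ obeying $\beta$.*

*Proof.* Call a coloring of $e$ *bad* if it has no such extension. Let $R=C-\{p_1,p_2\}$. This is a path from a neighbor $x$ of $p_1$ to a neighbor $y\ne x$ of $p_2$.

Suppose first that $\beta$ is supported in $\{p_1,x\}$. Then every coloring of $e$ extends to $x$ so as to obey $\beta$. Indeed, $\beta$ forbids at most one color at $x$, unless $\beta=[p_1:c\mid x:ab]$ and $p_1$ has color $c$. In that case $x$ has a color outside $\{a,b,c\}$, because $\beta$ is reduced. Now (T2) for the path $p_2p_1x$ proves the lemma. The case of $\{p_2,y\}$ is symmetric.

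So let $\beta$ be supported in $R$. Shrink the lists on $R$ to size three and replace $\beta$ by a plain ban implying it. This can only create more bad colorings. By the previous paragraph we may assume one of the following:

* $\beta$ is a vertex ban at a vertex $q\in V(R)\setminus\{x,y\}$;
* $\beta=[uv:ab]$, where $u$ precedes $v$ on $R$, $L(u)=\{a,b,d\}$ and $L(v)=\{a,b,d'\}$.

By (T1) we may delete all vertices drawn inside triangles. Then $p_1$ and $p_2$ have at most one common inner neighbor. Call it $w$ if it exists.

Let $(s_1,s_2)$ be a bad coloring of $(p_1,p_2)$. We show that it is determined by the lists and $\beta$. Delete $p_1,p_2$, and remove $s_i$ from the lists of the inner neighbors of $p_i$. No coloring of the resulting canvas obeys
$$[x:s_1],\qquad [y:s_2],\qquad \beta .$$
Call a coloring of $R$ *good* if it obeys these three bans. The tight vertices of the new canvas are those of $R$ and possibly $w$. By induction and Lemma 6(a), no good coloring of $R$ extends to all tight vertices.

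If $R=xy$, then $\beta$ is an edge ban, and every good coloring would extend to $w$. So none exists. If $s_1\ne d$, we could color $x$ with $d$ and $y$ from $\{a,b\}\setminus\{s_2\}$. Thus $s_1=d$, and similarly $s_2=d'$.

Now let $R$ have at least three vertices. By symmetry, assume $y$ is not in the support of $\beta$. Coloring greedily from $x$ to $y$ gives a good coloring. So $w$ exists and has become tight. Thus $L(w)$ is the disjoint union of $\{s_1,s_2\}$ and a three-element set $T$, and
$$\text{for each } c\in T,\ \text{no good coloring of } R \text{ avoids } c. \tag{2}$$

Let $X=L(x)\setminus\{s_1\}$ if $s_1\in L(x)$, and let $X=\emptyset$ otherwise. Define $Y$ in the same way from $y$ and $s_2$. If $c\in T\setminus Y$, then $y$ has two colors other than $s_2$ and $c$. So when we try to avoid $c$, the vertex $y$ can always be colored after its neighbor on $R$. The same holds for $x$ and $X$ when $x$ is not in the support of $\beta$.

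*Case 1: $\beta$ is a vertex ban at $q$.* Let $Z$ be the pair of colors allowed at $q$, and let $c\in T$. We get a good coloring avoiding $c$ by coloring greedily

* outwards from $q$, if $c\notin X\cup Y$;
* from $x$ to $y$, if $c\notin Z\cup Y$;
* from $y$ to $x$, if $c\notin Z\cup X$.

By (2), each color of $T$ lies in at least two of $X,Y,Z$. These sets have size at most two, so they are the three two-element subsets of $T$. Hence
$$\{s_1\}=L(x)\setminus(L(y)\cup Z),\qquad \{s_2\}=L(y)\setminus(L(x)\cup Z).$$

*Case 2: $\beta=[uv:ab]$.* Let $c\in T\setminus\{d'\}$, and color greedily from $x$, avoiding $c$. At $v$, use $d'$ if $u$ received $a$ or $b$, and otherwise use a color of $\{a,b\}\setminus\{c\}$. This can fail only at $y$, so (2) gives $c\in Y$. Therefore
$$T=Y\cup\{d'\},\qquad L(y)=Y\cup\{s_2\}.$$

If $u\ne x$, then symmetrically $T=X\cup\{d\}$ and $L(x)=X\cup\{s_1\}$. Hence
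$$\{s_1\}=L(x)\setminus(L(y)\cup\{d'\}),\qquad \{s_2\}=L(y)\setminus(L(x)\cup\{d\}).$$

If $u=x$, let $v'$ be the successor of $v$ on $R$. For $c\in Y$, color $x$ and $v$ as above. Color the vertices after $v'$, if any, greedily backwards from $y$, avoiding $c$. By (2), $v'$ cannot now be colored. So $L(v')$ consists of $c$ and the colors of its two neighbors on $C$. In particular, $Y\subseteq L(v')$.

For some $c\in Y$ we have $\{s_1,c\}\ne\{a,b\}$. For this $c$ we may color $x$ from $\{a,b\}$ and $v$ with $d'$, so $d'\in L(v')$. Thus $T=L(v')$. Finally,
$$\{s_2\}=L(y)\setminus L(v'),\qquad \{s_1\}=L(w)\setminus(L(v')\cup\{s_2\}).$$
In every case $(s_1,s_2)$ is determined. ∎

A *split* of $G$ is a decomposition $G=G_1\cup G_2$ into two smaller induced subgraphs whose intersection is a clique of at most two outer vertices, possibly empty. A plane graph with no split is complete on at most two vertices, or has a chordless outer cycle.

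**Lemma 8.** *Let $S$ be a clique of at most two outer vertices of a canvas $G$, and let $\beta$ be an outer restriction. There is a restriction $\beta'$ supported in $S$ such that*

*(i) every coloring of $S$ obeying $\beta'$ extends to a coloring of $G$ obeying $\beta$;*

*(ii) $\beta'$ is weak, or $\beta$ is a ban that can be moved to $\beta'$.*

*Proof.* The relation in (ii) is transitive, so we may transfer $\beta$ in several stages. At each stage we may assume it is reduced.

First let $G$ be complete on at most three vertices. It suffices to treat $S=V(G)\setminus\{u\}$. If $u$ is not in the support of $\beta$, take $\beta'=\beta$. Otherwise, call a coloring of $S$ *bad* if it has no extension obeying $\beta$.

If $\beta=[v:c\mid u:ab]$, fix $d\in L(u)\setminus\{a,b,c\}$. A bad coloring must give $c$ to $v$ and $d$ to a third vertex. So a weak $\beta'$ suffices.

In all other cases, $\beta$ forbids at most one color at $u$ once $S$ is colored. If there is no bad coloring, take $\beta'$ void. Otherwise $G$ is a triangle $uvw$, and for every bad $\varphi$ the list $L(u)$ consists exactly of $\varphi(v)$, $\varphi(w)$ and the forbidden color. There are four possibilities.

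* If $\beta=[u:c]$, then (M1) gives $\beta'$.
* If $\beta=[uv:ab]$, then $\varphi(v)\in\{a,b\}$ and $L(u)=\{a,b,\varphi(w)\}$. So (M2) gives $\beta'$.
* If $\beta=[u:c\mid v:ab]$, then (M1) gives $\beta'$ when $L(u)=\{a,b,c\}$. Otherwise only one of $a,b$ lies in $L(u)$. This determines $\varphi(v)$ and then $\varphi(w)$, so a weak $\beta'$ suffices.
* If $\beta$ is weak with support $\{u,v\}$, it determines $\varphi(v)$ and then $\varphi(w)$. Again a weak $\beta'$ suffices.

For general $G$ we use induction on $|V(G)|$. Suppose $G$ has a split, with $S$ in $G_2$. If $\beta$ is supported in $G_2$, apply induction to $G_2$ and (T1) to $G_1$. Otherwise transfer $\beta$ within $G_1$ to $G_1\cap G_2$, and then within $G_2$ to $S$.

It remains to treat a chordless outer cycle $C$. If $C$ is a triangle, use (T1) and the complete case. Otherwise choose an edge $e$ of $C$ containing $S$. Transfer $\beta$ to $e$ by Lemma 7, or by (T1) if it is already supported there. Then apply the complete case to $e$. ∎

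## 5. Three bans on a chordless cycle

**Lemma 9.** *Let a canvas $G$ have a chordless outer cycle $C$ of length at least four, all of whose vertices are tight. Let $\beta_1,\beta_2,\beta_3$ be plain outer bans such that no edge of $C$ contains two of their supports. Then some coloring of $G$ obeys all three.*

*Proof.* Suppose not. We find an inner vertex adjacent to all vertices of the three supports, and then color $G$ directly.

**Step 1. The two ends of an edge ban have the same list.**

Suppose $\beta_1=[uv:ab]$, $L(u)=\{a,b,d\}$ and $d\notin L(v)$. Let $t$ be the other neighbor of $u$ on $C$. Color $u$ with $d$, which guarantees $\beta_1$. Delete $u$, remove $d$ from its inner neighbors, and replace $\beta_1$ by $[t:d]$. If there is an edge ban on $tu$, it now forbids at most one color at $t$, and we replace it by a vertex ban at $t$.

The three resulting bans cannot be obeyed. The new canvas has no tight triangle. By induction and Lemma 6(a), the bans already form a clash, on a vertex or an edge of $C-u$.

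By the hypothesis on supports, one of $\beta_2,\beta_3$ must have been replaced. So there are two vertex bans at $t$. By the same hypothesis, the third ban is not a vertex ban at $t$. We can therefore color $t$ and then the other vertex of the clash, a contradiction.

Say that a pair of colors $P$ *suits* $[u:c]$ if $P=L(u)\setminus\{c\}$. Say that it *suits* $[uv:ab]$ if $P\subseteq L(u)$ and $P\ne\{a,b\}$. Coloring the support from a suiting pair always obeys the ban. A *$P$-path* is a subpath $Q$ of $C$ such that every list on $Q$ contains $P$, and $P$ suits every ban lying on a vertex or an edge of $Q$.

**Step 2. At most one ban lies on any $P$-path.**

Suppose $Q$ is a maximal $P$-path on which $\beta_1$ and $\beta_2$ lie.

First assume $V(Q)=V(C)$. A ban not suited by $P$ can lie only on the edge of $C$ outside $Q$, and it then forbids the pair $P$. If there is such a ban, let $x$ be one of its ends. Otherwise take an edge of $C$ with no edge ban, and let $x$ be an end of it with no vertex ban. In both cases $x$ has no vertex ban and lies in at most one suited edge ban.

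Give $x$ its color outside $P$. One of the two colorings of $C-x$ from $P$ now obeys all bans. Delete $C-x$, remove $P$ from its inner neighbors, and apply (T1) with $x$ precolored. This colors $G$, a contradiction.

Now assume $V(Q)\ne V(C)$. Two edges of $C$ leave $Q$, going to vertices $x$ and $y$, possibly equal. Choose the notation so that the edge to $y$ has no edge ban. Delete $Q$ and remove $P$ from its inner neighbors. We claim that at most two bans in this canvas ensure both $\varphi(x)\notin P$ and $\beta_3$, provided $Q$ is later colored from $P$.

* If $P\not\subseteq L(x)$, one vertex ban ensures $\varphi(x)\notin P$. By Step 1, $\beta_3$ is not on the edge from $Q$ to $x$. So it either lies on $Q$ and is suited, or can be kept as the second ban.
* If $P\subseteq L(x)$, then by maximality $\beta_3$ is not suited and lies on $x$ or on the edge from $Q$ to $x$. Two vertex bans ensure $\varphi(x)\notin P$, and this implies $\beta_3$.

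By induction these bans can be obeyed. Now color $Q$ greedily from $P$, starting next to $y$. This contradiction proves Step 2.

It follows that **the three supports are pairwise disjoint**. Otherwise two edge bans lie on consecutive edges. By Step 1 their three vertices have the same list, so some pair suits both bans. This contradicts Step 2.

Orient $C$ in either direction, and number the bans in cyclic order starting with any one of them. Let $f_i$ and $l_i$ be the first and last vertices of the support of $\beta_i$; they are equal for a vertex ban. We use interval notation for arcs of $C$. Call an ordered pair $(\beta_i,\beta_j)$ *usable* unless $\beta_i$ is a vertex ban and $\beta_j$ is an edge ban.

**Step 3. If $(\beta_1,\beta_2)$ is usable, then some inner vertex is adjacent to $f_3$ and to a vertex of $(f_1,f_2)$. The same holds with $l_3$ in place of $f_3$, unless $l_3$ is the predecessor of $f_1$.**

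We first find a vertex $x\in(l_1,f_2]$, a $P$-path $Q=[f_1,x)$, and a color $m\in P$ that is either absent from $L(x)$ or forbidden at $x$ by a vertex ban.

If $\beta_2$ is a vertex ban, let $P$ suit $\beta_1$, and let $Q=[f_1,x)$ be the longest $P$-path going forward from $f_1$. It contains $l_1$, and by Step 2 it does not contain $f_2$. By maximality, either $P\not\subseteq L(x)$, or $x=f_2$ and the color banned there lies in $P$. This gives $m$.

If $\beta_2$ is an edge ban, then so is $\beta_1$. The lists on $[f_1,l_2]$ are not all equal, since otherwise a pair suiting both bans would contradict Step 2. Let $x$ be the first vertex with $L(x)\ne L(f_1)$. By Step 1, $x\in(l_1,f_2]$. Choose $m\in L(f_1)\setminus L(x)$. At least one of the two pairs in $L(f_1)$ containing $m$ suits $\beta_1$; let it be $P$.

Color $Q$ from $P$ so that its last vertex gets $m$. Let $s$ be the resulting color of $f_1$, and let $y$ be the predecessor of $f_1$. Delete $Q$, and remove from each inner list only the colors of that vertex's neighbors in $Q$. No coloring of the new canvas obeys $\beta_2$, $\beta_3$ and $[y:s]$. By induction, these bans can be moved to a clash.

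Lemma 6(b) applies to $z=f_3$, since $f_3=y$ is possible only when $\beta_3$ is a vertex ban. It also applies to $z=l_3$ if $l_3\ne y$. So $z$ lies in a tight triangle of the new canvas. This triangle contains a vertex outside $C$. That vertex has lost two colors, so it has two neighbors in $Q$. One of them lies in $(f_1,f_2)$, which proves Step 3.

**Step 4. Some inner vertex is adjacent to all vertices of all three supports.**

We use the following consequence of planarity. If distinct vertices $s,t,s',t'$ occur on $C$ in this order, then an inner vertex adjacent to $s,s'$ and an inner vertex adjacent to $t,t'$ must coincide. We call this *crossing at $s,t,s',t'$*.

Suppose both $(\beta_1,\beta_2)$ and $(\beta_2,\beta_3)$ are usable. Step 3 gives an inner vertex $w$ adjacent to $f_3$ and to some $q_1\in(f_1,f_2)$. It also gives one adjacent to $f_1$ and to some $q_2\in(f_2,f_3)$. They coincide, by crossing at $f_1,q_1,q_2,f_3$.

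The vertex $w$ is also adjacent to $l_1$. This is clear if $l_1\in\{f_1,q_1\}$. Otherwise $q_1\in(l_1,f_2)$, so $l_1$ is not the predecessor of $f_2$. Step 3 then gives an inner vertex adjacent to $l_1$ and to some $q\in(f_2,f_3)$. It equals $w$, by crossing at $l_1,q_1,q,f_3$.

So whenever both pairs are usable, there is an inner vertex $w_{123}$ adjacent to $f_1$, $l_1$, $f_3$ and some $q_2\in(f_2,f_3)$. Define $w_{ijk}$ likewise for other orders, reversing the orientation when necessary. Up to renumbering there are three cases.

* *All three bans are of the same kind.* Then $w_{123}$, $w_{231}$ and $w_{312}$ exist. The vertex $w_{231}$ is adjacent to $f_2$ and some $q_3\in(f_3,f_1)$. Crossing at $f_1,f_2,q_2,q_3$ gives $w_{123}=w_{231}$. Likewise $w_{231}=w_{312}$.
* *Only $\beta_1$ is an edge ban.* Then $w_{123}$ and $w_{132}$ exist, and the latter is adjacent to $f_1,l_1,f_2$. They coincide, by crossing at $f_1,l_1,f_2,f_3$.
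* *Only $\beta_3$ is a vertex ban.* Then $w_{123}$ and $w_{213}$ exist, and the latter is adjacent to $f_2,l_2,f_3$. They coincide, by crossing at $f_1,f_2,q_2,f_3$.

In each case the common vertex is as required. Call it $w$.

**Step 5. Coloring $G$.**

Let $z_1,\dots,z_k$ be the neighbors of $w$ on $C$ in cyclic order, so $k\ge3$. The edges $wz_i$ divide $G$ into *sectors*, each a canvas with a chordless outer cycle. Call a sector *thin* if this cycle is a triangle, and *thick* otherwise.

For a vertex ban $\beta_i$, let $Z_i$ be the pair suiting it. For an edge ban $\beta_i=[uv:ab]$, let $Z_i=L(u)\setminus\{a,b\}$, which is a single color. We will give $w$ a color $c$ that lies in no $Z_i$ belonging to an edge ban. Given such a $c$, define for each $z=z_j$ a set $A(z)$ as follows:

* if $z$ has the vertex ban $\beta_i$, then $A(z)=Z_i\setminus\{c\}$;
* if $z$ is an end of an edge ban, then $A(z)$ is a suiting pair avoiding $c$, the same at both ends;
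* otherwise $A(z)=L(z)\setminus\{c\}$.

Colors $s\in A(z_j)$ and $t\in A(z_{j+1})$ *conflict* if the assignment $(s,c,t)$ to $(z_j,w,z_{j+1})$ does not extend to a coloring of their sector. In a thin sector this means $s=t$, by (T1). In a thick sector at most one triple $(s,c,t)$ gives a conflict, by (T2). So each color conflicts with at most one color on each side. A conflict-free choice from the sets $A(z_j)$ yields a coloring of $G$ obeying all three bans.

Suppose some $c\in L(w)$ lies outside $Z_1\cup Z_2\cup Z_3$. Then all sets $A(z_j)$ have size at least two. If some color at some $z_j$ has no conflict on one side, start with that color and go greedily around in the other direction. This gives a conflict-free choice. Otherwise all sectors are thin and all sets $A(z_j)$ are equal. Their common value is a pair that lies in every list on $C$ and suits all three bans. This contradicts Step 2.

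So $L(w)\subseteq Z_1\cup Z_2\cup Z_3$. Since $|L(w)|\ge5$, the sizes of the $Z_i$ are $2,2,2$ or $2,2,1$ in some order. In either case at least four colors $c\in L(w)$ lie in exactly one $Z_i$, with $\beta_i$ a vertex ban. For each such $c$, one set $A(p)$ has size one and all the others have size at least two.

If there is a thick sector, choose such a $c$ for which that sector has no conflict. Color greedily from $p$ in both directions as far as that sector.

Otherwise $w$ is adjacent to all of $C$. At least two bans are vertex bans, and their vertices are nonadjacent. So some vertex $z$ of $C$ lies in no support. Choose $c\notin L(z)$ among our four colors, so that $|A(z)|=3$. Color greedily from $p$ in both directions, leaving $z$ until last.

In both cases we obtain a conflict-free choice. This final contradiction proves the lemma. ∎

## 6. Proofs of the main results

**Proof of Theorem 4.** Let $G$ have $n$ vertices. Add void restrictions if necessary to get exactly three, $\beta_1,\beta_2,\beta_3$, and suppose no coloring obeys them. Since (M3) gives an equivalent ban, we may assume they are reduced.

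Suppose $G$ has a split. Each support lies in one side, so we may assume $\beta_1$ and $\beta_2$ are supported in $G_2$. If $\beta_3$ is too, apply (T1) to $G_1$ and induction to $G_2$. Otherwise apply Lemma 8 in $G_1$ to obtain $\beta_3'$ supported in $G_1\cap G_2$. No coloring of $G_2$ obeys $\beta_1,\beta_2,\beta_3'$. By induction these are bans that can be moved to a clash. In particular $\beta_3'$ is not weak, so $\beta_3$ is a ban that can be moved to $\beta_3'$. This finishes the case of a split.

Suppose $G$ has no split. If all supports lie in one clique of outer vertices, then (T1) and Lemma 5(b) finish the proof. Otherwise $G$ has a chordless outer cycle $C$ of length at least four, and no edge of $C$ contains all three supports. We derive a contradiction.

Replace void restrictions by arbitrary vertex bans on $C$. Shrink the lists on $C$ to size three while keeping the restrictions reduced: for each mixed ban $[u:c\mid v:ab]$, retain a color of $L(v)\setminus\{a,b,c\}$. Let $\beta_i^*$ be a plain ban implying $\beta_i$, with support contained in that of $\beta_i$.

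By Lemma 9, some edge $e$ of $C$ contains the supports of two of the $\beta_i^*$. As $e$ does not contain all three original supports, we can number the restrictions so that $\beta_1^*$ and $\beta_2^*$ are supported in $e$ but $\beta_3$ is not. By Lemma 5(a), two colorings of $e$ obey $\beta_1^*$ and $\beta_2^*$. By Lemma 7, one of them extends to a coloring of $G$ obeying $\beta_3$. This contradiction completes the induction. ∎

Lemmas 7–9 therefore hold for all canvases.

**Proof of Theorem 1 and Corollary 2.** Pad the short lists to size three with new colors, and forbid each added entry by a vertex ban. This gives a canvas with at most three bans. If $G$ is not colorable from the original lists, Theorem 4 shows that the bans can be moved to a clash. Lemma 6(a) now gives Theorem 1, and Lemma 6(b) gives Corollary 2. ∎

**Proof of Theorem 3.** Encode the short list by a vertex ban $\beta$ in the same way, and apply Lemma 8 with $S=e$. If $\beta'$ is weak, at most one coloring of $e$ fails to extend to $G$. Otherwise $\beta$ can be moved to $\beta'$, and by (O2) the moves take place in $H$. By (O1), every coloring of $e$ that extends to $H$ obeys $\beta'$. It therefore extends to $G$. ∎

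## 7. Sharpness

**The bound in (1) cannot be raised to four.** Take a wheel whose hub has list $\{1,2,3,4,5\}$. Give the rim one of the following sequences of lists, in cyclic order.

* Pattern $(1,1)$: $\{1\},\{1,2,3\},\{1,2,3\},\{1\},\{1,4,5\},\{1,4,5\}$.
* Pattern $(1,2,2)$: $\{1,5\},\{5\},\{2,5\},\{2,3,4\},\{1,3,4\}$.

In both cases the rim is colorable, but every coloring of it uses all five colors. So the wheel is not colorable.

For the pattern $(2,2,2,2)$, modify the second example. Replace the list $\{5\}$ by $\{5,6,7\}$. Attach a triangle at that vertex in the outer face, and give both new vertices the list $\{6,7\}$.

The second example also shows that the exceptional coloring in Theorem 3 can occur. Enlarge its first two lists to size three, and precolor those vertices with $1$ and $5$.

**Theorem 1 does not extend to correspondence coloring** [2]. Take a wheel with hub $w$ and rim $v_1\dots v_5$. Give $v_1,v_2,v_3$ the list $\{1,2\}$, give $v_4,v_5$ the list $\{1,2,3\}$, and give $w$ the list $\{1,\dots,5\}$. On the edges $wv_2$ and $wv_3$, let color $i\in\{1,2\}$ at the rim vertex conflict with color $i+3$ at $w$. On all other edges, let equal colors conflict.

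The rim is colorable. In any coloring of it, $v_1$ and $v_3$ have the same color $i$, while $v_2$ and $v_3$ together exclude $4$ and $5$ at $w$. The triangle $wv_4v_5$ would then have to be colored from $\{1,2,3\}\setminus\{i\}$, which is impossible.
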